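\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\epsilon}
\def\P{\mathbf{P}}
\def\calA{\mathcal{A}}
\def\calF{\mathcal{F}}
\def\rist{\operatorname{rist}}
\def\Alt{\operatorname{Alt}}
\def\Sym{\operatorname{Sym}}

\begin{document}
\title{Almost All Automaton Groups Are Weakly Branch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the group generated by a uniformly random invertible Mealy automaton with $m\geq 2$ states and $n\geq 2$ letters.
We prove a version of Dixon's theorem for $G$: with probability tending to $1$ as $m+n\to\infty$, the group $G$ is weakly branch and its closure has Hausdorff dimension $1-o(1)$.
If $n\geq 5$ then $G$ contains a conjugate of the finitary iterated wreath product of $A_n$.
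If $m$ is fixed then $G$ contains that group itself, has exponential growth, and has only virtually metabelian proper quotients.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The problem}
Let $X=[n]$ be a set of letters and let $Q$ be a set of $m$ states, where $m,n\geq2$.
An (invertible Mealy) \emph{automaton} consists of a permutation $\sigma_q\in S_n$ for each $q\in Q$ and a transition function $\tau\colon Q\times X\to Q$.
The states act on the tree $X^*$ of finite words by the rule
\[
  (xw)^q=x^{\sigma_q}\,w^{\tau(q,x)}\qquad(x\in X,\ w\in X^*).
\]
They generate a subgroup $G$ of the automorphism group $W$ of this rooted tree, called an \emph{automaton group}.
Such groups can be finite, solvable, or free, and they include Grigorchuk's torsion group of intermediate growth: see the book of Nekrashevych~\cite{Nek}.
Our problem is to describe $G$ when the automaton is chosen uniformly from all $(n!\,m^n)^m$ possibilities.

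The model for an answer is Dixon's theorem~\cite{Dixon} that two random elements of $S_n$ generate a group containing $A_n$ with probability $1-o(1)$.
Godin~\cite{Godin} proposed looking for an analogue for automata, and found one when the states form a single cycle and $\tau(q,x)$ does not depend on $x$.
In that case $G$ is finite, and for fixed $m$ it typically lies between $A_n^m$ and $S_n^m$.
His proof needs the $\sigma_q$ to have different orders, and this led him to ask how often two random permutations have equal orders.
Acan, Burnette, Eberhard, Schmutz, and Thomas~\cite{ABEST} showed that the probability is $n^{-2+o(1)}$ but not $O(n^{-2})$, and Beker~\cite{Beker} has since found its minimal and maximal orders of magnitude.

Much less is known about the problem that prompted the question.
Godin~\cite{Godin2} later showed that elements of infinite order are typical in several special classes of automata, and that exponential growth is typical for reversible automata and for reset automata.
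We know of no structure theorem for the group of a uniformly random automaton.
The purpose of this paper is to prove one, with no restriction on the relative sizes of $m$ and $n$.

We need three definitions.
For $H\leq W$ and $v\in X^*$, the \emph{rigid stabilizer} $\rist_H(v)$ consists of the elements of $H$ that fix every word not beginning with $v$.
The group $H$ is \emph{weakly branch} if it is transitive on each level $X^L$ and all its rigid stabilizers are nontrivial.
(It is \emph{branch} if, in addition, the rigid stabilizers of each level generate a subgroup of finite index.)
Next, writing $H_L$ for the group induced by $H$ on $X^L$, put
\[
  \dim H=\liminf_{L\to\infty}\frac{\log|H_L|}{\log|W_L|}.
\]
This is the Hausdorff dimension of the closure of $H$ in $W$ (see~\cite{BS}).
Finally, let $\calA_n\leq W$ be the union of the iterated wreath products $A_n\wr\cdots\wr A_n$, where the $L$-fold product acts on the first $L$ letters of a word and leaves the rest unchanged.

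We say that an event holds \emph{with high probability} if its probability tends to $1$ as $m+n\to\infty$.

\begin{theorem}\label{thm:branch}
Fix $\eps>0$. With high probability $G$ is weakly branch and $\dim G>1-\eps$.
\end{theorem}

This applies equally to binary automata with many states and to two-state automata with many letters.
By theorems of Ab\'ert~\cite{Abert1,Abert2}, a weakly branch group satisfies no law and is not linear over any field.
Hence almost every automaton group has these two properties, and in particular is not free.

For $n\geq5$ we obtain a conclusion closer in form to Dixon's.

\begin{theorem}\label{thm:alt}
If $n\geq5$, then with high probability $G$ contains a $W$-conjugate of $\calA_n$.
\end{theorem}

In the regime considered by Dixon and Godin we can say a good deal more.

\begin{theorem}\label{thm:fixed}
Fix $m\geq2$ and let $n\to\infty$. The following hold with high probability.
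\begin{enumerate}
\item The second derived subgroup $G''$ is perfect and contains $G''\wr A_n$. In particular $\calA_n\leq G$.
\item Every proper quotient of $G$ is virtually metabelian.
\item The states freely generate a free semigroup, so $G$ has exponential growth. The action of $G$ is not branch.
\end{enumerate}
\end{theorem}

For example, if we condition on all the $\sigma_q$ being even, an event of probability $2^{-m}$, then with high probability the closure of $G$ is exactly the infinite iterated wreath product of $A_n$.

\subsection{Random tree automorphisms}
Subgroups generated by Haar-random tree automorphisms are much better understood.
Bhattacharjee~\cite{Bhat} extended Dixon's theorem to iterated wreath products of alternating groups.
Ab\'ert and Vir\'ag~\cite{AV} showed that such random subgroups are free, and studied their Hausdorff dimension.

A Haar-random automorphism carries an independent permutation at every vertex, so new randomness is available at every level.
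An automaton is a finite object, and its first $m$ levels determine all the others.
Our task is therefore to find finite configurations, present with high probability, that control the whole tree.
Theorem~\ref{thm:branch} shows that the two models give different kinds of groups.

\subsection{Folding and small supports}
The main probabilistic step is to show that the natural labelled graph on $X$ collapses to a point under the foldings of Stallings~\cite{Stallings}.
We do this by counting its possible folded quotients.
For fixed $m$ we also use the Poisson law for short cycles in random permutation graphs, as in the work of Nica~\cite{Nica}.

On the algebraic side we use three familiar devices: the classical observation that permutations whose supports barely overlap have a commutator of very small support, the double commutator argument from the theory of branch groups~\cite{Grig}, and change of basis in a wreath recursion~\cite[Chapter~2]{Nek}.
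Finitely generated groups containing their own wreath product with an alternating group go back to a construction of Neumann~\cite{Neumann}.
Apart from standard facts, the only result that our proofs quote is Dixon's theorem.

\section{Main Propositions and Proof Sketch}

Groups act on the right, $g^h=h^{-1}gh$, and $[g,h]=g^{-1}h^{-1}gh$. Longer commutators are left-normed.
For $g\in W$ let $\sigma(g)$ be the permutation induced on $X$, and define the \emph{section} $g|_v\in W$ by $(vw)^g=v^gw^{g|_v}$. Then
\[
  (gh)|_v=g|_v\,h|_{v^g},\qquad g^{-1}|_{v^g}=(g|_v)^{-1}.
\]
We regard $S_n$ as the subgroup of $W$ that changes only the first letter. Thus $W=W\wr S_n$, with $g=(g|_1,\dots,g|_n)\sigma(g)$.

Call $H\leq W$ \emph{self-replicating} if it contains all sections of its elements, it is transitive on $X$, and $h\mapsto h|_x$ maps the stabilizer of $x$ in $H$ onto $H$ for each $x\in X$.
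By induction, such a group is transitive on every level, and the last condition holds for all words in place of letters.

Our first two propositions are deterministic.

\begin{proposition}\label{prop:small}
Let $H$ be self-replicating and let $L\geq2$.
Suppose that every element of $W_L$ is induced by $g|_2$ for some $g\in H$ with $\sigma(g)=1$ and $g|_1=1$.
Then $H$ is weakly branch and $\dim H\geq 1-L/n^{L-1}$.
\end{proposition}

\begin{proposition}\label{prop:jordan}
Let $n\geq5$ and let $H$ be self-replicating with $\sigma(H)\geq A_n$. Suppose that
\begin{enumerate}
\item[(a)] some $g\in H$ fixes a letter $x$ and has $g|_x=1$ and $\sigma(g)\neq1$, with $\sigma(g)$ a transposition if $n\leq8$;
\item[(b)] some $h\in H$ fixes two letters $y,z$ such that $\sigma(h|_y)$ and $\sigma(h|_z)$ are not conjugate in $S_n$.
\end{enumerate}
Then $H$ contains a $W$-conjugate of $\calA_n$.
\end{proposition}

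We apply these to a subgroup of $G$.
Call a nonempty set $C\subseteq Q$ \emph{closed} if $\tau(C\times X)\subseteq C$.
Choose a minimal closed set $C$ by some rule depending only on $\tau$. Minimality gives $\tau(C\times X)=C$.

\begin{proposition}\label{prop:random}
The group $H$ generated by $C$ has the following properties with high probability.
\begin{enumerate}
\item $H$ is self-replicating.
\item If $n$ and $L$ are fixed, then for every $\pi\in S_n$ fixing $1$ and $2$ and every $u\in W_L$ there is some $g\in H$ such that $\sigma(g)=\pi$, $g|_1=1$, and $g|_2$ induces $u$.
\item If $m$ is fixed, then $H=G$, and for all distinct $a,b\in Q$ there is some $g\in G$ fixing two letters $x,y$, with $\sigma(g)\neq1$, $g|_x=1$, and $g|_y=ab^{-1}$.
\item If $n\geq5$, then $H$ satisfies the hypotheses of Proposition~\ref{prop:jordan}.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:branch} and~\ref{thm:alt}]
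Theorem~\ref{thm:alt} follows from Proposition~\ref{prop:random}(4) and Proposition~\ref{prop:jordan}.
For Theorem~\ref{thm:branch}, note that being weakly branch and having dimension greater than $1-\eps$ both pass to conjugates and to overgroups in $W$.
By taking subsequences we may assume that $n$ is fixed or that $n\to\infty$.
In the first case apply Proposition~\ref{prop:small} with $L$ large, using parts (1) and (2) of Proposition~\ref{prop:random}.
In the second case apply Theorem~\ref{thm:alt}: the group $\calA_n$ is weakly branch and has dimension $1-\log2/\log n!$.
\end{proof}

Informally, the argument runs as follows.
A coincidence $\tau(q,x)=\tau(q',x)$ makes a section of $q^{-1}q'$ cancel, so some element carries one subtree onto another with trivial section.
Such cancellations breed further ones, and the permutations $\sigma_q$ are too random for the process to stop before all $n$ subtrees are linked. This gives self-replication.
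One more coincidence gives an element that acts trivially on one subtree but not on another.
Commutators then shrink its support, and self-replication carries the result down the tree.

In proving Proposition~\ref{prop:random} we may again take subsequences. We therefore assume that each of $m$ and $n$ is either fixed or tends to infinity.

\section{Proof of Proposition~\ref{prop:random}, part (1)}

We begin with the size of $C$. Much more precise results are known for fixed $n$ (see~\cite{CD}), but the following is enough.

\begin{lemma}\label{lem:core}
Fix $\eps>0$. The following hold with high probability.
\begin{enumerate}
\item If $m$ is fixed then $C=Q$.
\item If $m\to\infty$ then $|C|\geq m/3$. If also $n\to\infty$ then $|C|\geq(1-\eps)m$.
\item If $m\to\infty$ then $C$ contains at least $m^{1/4}$ disjoint pairs $\{q,q'\}$ with $\tau(q,1)=\tau(q',1)$.
\end{enumerate}
\end{lemma}

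\begin{proof}
For fixed $m$, every map $\tau(q,\cdot)$ is onto $Q$ with high probability. This gives (1).

The expected number of closed sets of size $k$ is
\[
  \binom mk\Big(\frac km\Big)^{nk}\leq\Big(e\,(k/m)^{n-1}\Big)^k .
\]
This is at most $(ek/m)^k$. If $k\leq(1-\eps)m$ and $n$ is large, it is at most $(k/2m)^k$.
Summing over $k\leq m/3$ and $k\leq(1-\eps)m$ respectively, we get $o(1)$ by dominated convergence. This gives (2).

For (3), consider the random mapping $f=\tau(\cdot,1)$.
The forward orbit of a given state has more than $t$ elements with probability $\prod_{i\leq t}(1-i/m)\leq e^{-t^2/2m}$.
The expected number of periodic points is $\sum_{t\leq m}\prod_{i<t}(1-i/m)=O(\sqrt m)$.
So with high probability every forward orbit, and the set of periodic points, has size at most $m^{2/3}$.
Each nonperiodic point of $C$ is in the forward orbit of a point of $C\setminus f(C)$.
Hence $|C|-|f(C)|\geq m^{1/3}/3-1$. The fibres of $f$ in $C$ contain at least half this many disjoint pairs.
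\end{proof}

Define an equivalence relation on $X$ by writing $x\sim y$ if some $h\in H$ has $x^h=y$ and $h|_x=1$. Let $\kappa$ be the number of classes.

If $\kappa=1$ then $H$ is self-replicating.
Indeed, $H$ is then transitive on $X$, and it contains its sections because $C$ is closed.
Each $r\in C$ equals $q|_y$ for some $q\in C$ and $y\in X$.
Given $x$, choose $h$ and $h'$ witnessing $x\sim y$ and $y^q\sim x$. Then $hqh'$ fixes $x$ and has section $r$ there.

The relation has the following folding property:
\begin{equation}\label{eq:fold}
  \text{if $q,q'\in C$ and $\tau(q,x)=\tau(q',y)$, then}\quad x\sim y\iff x^q\sim y^{q'}.
\end{equation}
This holds because $h$ witnesses the first relation if and only if $q^{-1}hq'$ witnesses the second.

\begin{lemma}\label{lem:fold}
Condition on any $\tau$ for which $s=|C|\geq2$. For every $j\geq1$,
\[
  \P(2\leq\kappa\leq n-j)\leq\Big(\frac2n\Big)^{s-2}\bigg(O\Big(\frac1n\Big)+2\sum_{p\geq j}\frac{10^p}{p!}\bigg),
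\]
where the implied constant is absolute.
\end{lemma}

\begin{proof}
Suppose that $\kappa=k$, and list the classes as $X_1,\dots,X_k$ in any of the $k!$ orders.
Let $r\in C$. By \eqref{eq:fold}, sending the class of $x$ to the class of $x^q$ whenever $q\in C$ and $\tau(q,x)=r$ defines a partial injection of $[k]$.
Extend it to some $\pi_r\in S_k$. Then
\begin{equation}\label{eq:quotient}
  x^q\in X_{i^{\pi_r}}\qquad\text{whenever $q\in C$, $x\in X_i$, and $r=\tau(q,x)$.}
\end{equation}

Now fix an ordered partition with part sizes $n_1,\dots,n_k$, and fix $(\pi_r)_{r\in C}$.
Condition \eqref{eq:quotient} prescribes the part containing $x^q$ for every $x$ and every $q\in C$.
It therefore holds with probability at most $(n_1!\cdots n_k!/n!)^s$.
There are $n!/(n_1!\cdots n_k!)$ such partitions and $k!^s$ choices of $(\pi_r)$. Dividing by the $k!$ orders, we obtain
\[
  \P(\kappa=k)\leq\sum_{\substack{n_1+\dots+n_k=n\\ n_1,\dots,n_k\geq1}}\omega^{s-1},
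  \qquad\text{where}\quad\omega=\frac{k!\,n_1!\cdots n_k!}{n!}.
\]
For $2\leq k\leq n-1$ we have
\[
  \omega\leq\frac{k!\,(n-k+1)!}{n!}=\frac{n+1}{\binom{n+1}k}\leq\frac2n.
\]
It remains to bound the sum of $\omega$ over all compositions with $2\leq k\leq n-j$.

Consider the compositions with $k$ parts, exactly $p$ of which exceed $1$. Here $1\leq p\leq k$.
Put $N=n-p$ and $i=N-k\geq0$. Since $N\geq k\geq p$, we have $N\geq n/2$.
Separating the two extreme terms from the rest shows that
\[
  \sum_{t=0}^i(t+2)!\,(i-t+2)!\leq10\,(i+2)!.
\]
By induction on $p$, the sum of $n_1!\cdots n_k!$ over these compositions is at most $\binom kp10^p(i+2)!$.
Also $n!\geq N!\,k^{p-1}n$. Their total contribution is therefore at most
\[
  \frac{10^p}{p!}\,T,\qquad\text{where}\quad T=\frac kn\cdot\frac{(i+1)(i+2)}{\binom Ni}.
\]

Fix $p$, and hence $N$, and sum over $k$.
If $1\leq i\leq3$ then $T\leq20/N$.
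If $i\geq4$ and $k\in\{2,3\}$ then $\binom Ni\geq\binom N2$, so $T\leq6/n$.
If $i,k\geq4$ then $T\leq N^2/\binom N4=O(N^{-2})$.
Thus the values of $T$ with $i\geq1$ have sum $O(1/n)$.
If $i=0$ then $T\leq2$, and this case occurs only when $p=n-k\geq j$.
Summing over $p$ proves the lemma.
\end{proof}

Suppose that $m\to\infty$.
Then $s\to\infty$ in probability, so Lemma~\ref{lem:fold} with $j=1$ shows that $\kappa\in\{1,n\}$ with high probability. (For $n=2$ this is automatic.)
Given $\tau$, the pairs in Lemma~\ref{lem:core}(3) satisfy $1^q\neq1^{q'}$ independently, each with probability at least $1/2$.
Since $1^q\sim1^{q'}$ by \eqref{eq:fold}, one such pair rules out $\kappa=n$.

Suppose instead that $m$ is fixed, so that $C=Q$ with high probability. Fix distinct states $a,b$.
The number of letters $x$ with $\tau(a,x)=\tau(b,x)$ is binomial with mean $n/m$, and the number with $x^a=x^b$ has mean $1$.
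By \eqref{eq:fold}, the number of letters in classes of size at least $2$ tends to infinity in probability, and hence so does $n-\kappa$.
Apply Lemma~\ref{lem:fold} with $j$ arbitrarily large.

In both cases $\kappa=1$ with high probability, and part (1) follows.

\section{Proof of Proposition~\ref{prop:random}, parts (2)--(4)}

\begin{proof}[Proof of part (2)]
Here $n$ and $L$ are fixed and $m\to\infty$. Extend $\tau$ to words by $\tau(q,xv)=\tau(\tau(q,x),v)$.
Define the \emph{cluster} of a pair of distinct states $q,q'$ to be the list
\[
  q,\quad q',\quad\tau(q,2v),\quad\tau(q',2v)\qquad(v\in X^*,\ |v|<L).
\]
Reveal this list in order of $|v|$, stopping at the first repetition.
Each step examines a new value of $\tau$, and no step examines $\tau(q,1)$ or $\tau(q',1)$.
So the probability that $\tau(q,1)=\tau(q',1)$ and the cluster has a repetition is $O(m^{-2})$.
With high probability at most $\log m$ pairs have both properties.

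The number of preimages of a state under $\tau$ is binomial with mean $n$, so with high probability it never exceeds $\log m$.
Each state then lies in the clusters of only $O(\log^Lm)$ of the pairs in Lemma~\ref{lem:core}(3).
Choosing greedily, we obtain $m^{1/4-o(1)}$ of these pairs whose clusters are disjoint and have no repetitions.

So far we have used only $\tau$. Fix $\pi$ and $u$.
For each chosen pair, consider the event that $\sigma_q=\pi$, that $\sigma_{q'}=1$, and that $\tau(q,2)$ and $\tau(q',2)$ induce $u$ and $1$ in $W_L$.
This event prescribes one permutation for each state of the cluster.
The events are therefore independent, with a positive probability depending only on $n$ and $L$.
With high probability one of them occurs, and then $g=qq'^{-1}$ is as required.
\end{proof}

\begin{proof}[Proof of part (3)]
Here $m$ is fixed and $n\to\infty$. We have $H=G$ with high probability by Lemma~\ref{lem:core}.
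Let $\ell$ be a large constant. In the free group on $Q$, consider pairs of reduced words with the same exponents,
\[
  u=u_1^{e_1}\cdots u_\ell^{e_\ell},\qquad v=v_1^{e_1}\cdots v_\ell^{e_\ell}\qquad(u_i,v_i\in Q,\ e_i=\pm1),
\]
such that $e_1=1$, $u_1\neq v_1$, and $u_\ell\neq v_\ell$.
For each $1<i<\ell$ there are
\[
  \lambda=m^2+(m-1)^2
\]
choices of $(e_i,u_i,v_i)$.
We thus get at least $\lambda^{\ell-2}$ cyclically reduced words $w=uv^{-1}$ of length $2\ell$.
Only $O((2m-1)^\ell)$ of them are proper powers, and $2m-1<\lambda$.
Hence there is a family $\calF$ of at least $\lambda^{\ell-2}/(8\ell)$ such words, none a proper power, and none conjugate to another or to the inverse of another.

Form the directed graph on $X$ with an edge $x\to x^q$, labelled $q$, for each $(q,x)$.
For $w\in\calF$, let $Z_w$ be the number of $x$ from which $w$ traces a simple cycle of length $2\ell$.
Distinct pairs $(w,x)$ give distinct cycles, by the choice of $\calF$ and because no nontrivial element of a free group is conjugate to its inverse.
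Any fixed labelled graph with more edges than vertices has $O(1/n)$ copies in expectation.
So with high probability all our cycles are disjoint, and overlapping tuples contribute $o(1)$ to each joint factorial moment of the $Z_w$.
The disjoint $t$-tuples with prescribed words contribute
\[
  (n)_{2\ell t}\Big/\prod_{q\in Q}(n)_{d_q}=1+o(1),
\]
where $(n)_d$ is the falling factorial and $d_q$ is the number of edges labelled $q$.
Therefore the $Z_w$ converge jointly to independent Poisson variables of mean $1$.

Condition on the $\sigma_q$, and assume that the cycles are disjoint.
If $x$ is counted by $Z_w$, then $w|_x$ is obtained from $w$ by replacing each state by the value of $\tau$ on the corresponding edge.
Thus $w|_x=\tilde u\tilde v^{-1}$, where $\tilde u$ and $\tilde v$ have exponents $e_1,\dots,e_\ell$ and independent uniform states.
With probability $m^{-\ell}$ we have $\tilde u=\tilde v$, and the section is $1$.
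With probability $m^{-\ell-1}$ the words $\tilde u$ and $\tilde v$ begin with $a$ and $b$ and agree afterwards, and the section is $ab^{-1}$.
Different cycles behave independently.

So each $w$ with $Z_w\geq2$ has both of the required sections with probability at least $m^{-2\ell-1}$.
The probability that no $w\in\calF$ has them is at most
\[
  \Big(1-(1-2/e)\,m^{-2\ell-1}\Big)^{|\calF|}+o(1).
\]
Because $\lambda>m^2$, the first term tends to $0$ as $\ell\to\infty$.
Finally, each $w\in\calF$ fixes $O(1)$ letters in expectation, since a closed reduced path spans a graph with at least as many edges as vertices.
Hence with high probability $\sigma(w)\neq1$ for all $w\in\calF$.
\end{proof}

\begin{proof}[Proof of part (4)]
If $n$ is fixed, use part (2) with $L=1$ and $\pi=(3\;4)$. This gives (a) and (b). It also gives $\sigma(H)=S_n$, since $H$ contains its sections.

If $n\to\infty$, then $|C|\geq2$ with high probability, and $C$ is independent of the $\sigma_q$. So $\sigma(H)\geq A_n$ with high probability by Dixon's theorem.
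When $m$ is fixed, (a) and (b) follow from part (3), applied to states with $\sigma_a\neq\sigma_b$.

It remains to prove (a) and (b) when $m,n\to\infty$.
Let $Q_1$ be the set of states fixing exactly one letter, and $Q_2$ the set of states fixing at least two.
Since $1/e$ and $1-2/e$ both exceed $1/4$, with high probability $|Q_1|,|Q_2|\geq m/4$.
Condition on such a choice of the $\sigma_q$.
Pick a fixed letter $x_q$ for each $q\in Q_1\cup Q_2$, and a second fixed letter $y_q$ for each $q\in Q_2$.

The number of $q\in Q_2$ with $\tau(q,x_q)\in Q_1$ and $\tau(q,y_q)\in Q_2$ is binomial with mean at least $m/64$.
By Lemma~\ref{lem:core}(2), with high probability one of these states is in $C$. It satisfies (b).

Next count the states $r$ such that $r=\tau(q,x_q)=\tau(q',x_{q'})$ for some $q\in Q_1$ and $q'\in Q_2$.
This count has mean at least $(1-e^{-1/4})^2m$.
It is a function of at most $m$ independent values of $\tau$, each affecting it by at most $1$, so its variance is $O(m)$.
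Different values of $r$ give disjoint pairs $\{q,q'\}$. By Lemma~\ref{lem:core}(2) again, with high probability some such pair lies in $C$.
Since $\kappa=1$ with high probability, there is some $h\in H$ witnessing $x_q\sim x_{q'}$.
Then $g=q(hq'h^{-1})^{-1}$ fixes $x_q$ and has trivial section there.
Also $\sigma(g)\neq1$, because $\sigma_q$ and $\sigma_{q'}$ are not conjugate. This gives (a).
\end{proof}

\section{Proof of Proposition~\ref{prop:small}}

Since $H$ contains its sections, the hypothesis implies that $H_L=W_L$.
In particular $H$ is $2$-transitive on $X$. By conjugation, the hypothesis holds for any two distinct letters in place of $1$ and $2$.

For $v\in X^*$ put $R_v=\{g|_v:g\in\rist_H(v)\}$. By self-replication this is a normal subgroup of $H$.
We prove by induction on $|v|$ that $R_v$ acts nontrivially on $X^2$, and that its image in $W_L=W_{L-1}\wr S_n$ contains $(W_{L-1}')^n$.
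For the empty word $R_v=H$, so both statements hold.

Assume them for $v$, and let $x\in X$.
The image of $R_v$ in $W_2=S_n\wr S_n$ is a nontrivial normal subgroup.
It meets the base group nontrivially, because the base group contains its own centralizer.
After conjugating, we find $f\in R_v$ with $\sigma(f)=1$ and $\sigma(f|_x)\neq1$.

Let $y_1,\dots,y_{n-1}$ be the letters other than $x$. Take any $g_i\in H$ with $\sigma(g_i)=1$ and $g_i|_{y_i}=1$.
Then $[f,g_1,\dots,g_{n-1}]$ lies in $R_v\cap\rist_H(x)$, so its section at $x$ lies in $R_{vx}$.
Let $U$ and $a$ be the images of $R_{vx}$ and $f|_x$ in $W_L$. Then $U$ is normal in $W_L$, and the hypothesis gives
\[
  [a,u_1,\dots,u_{n-1}]\in U\qquad\text{for all }u_1,\dots,u_{n-1}\in W_L.
\]

We can choose $u_1,\dots,u_{n-2}$ so that $b=[a,u_1,\dots,u_{n-2}]$ moves some letter $z$.
For $n=2$ we simply have $b=a$, and for $n\geq3$ we use the fact that $S_n$ has trivial centre.
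Let $u,u'\in W_L$ be supported on words beginning with $z$.
Then $[b,u]=(u^{-1})^bu$ belongs to $U$, and its first factor is supported on words beginning with $z^b$.
Taking $u$ nontrivial on $X^2$ shows that $U$ is nontrivial on $X^2$.
Moreover $U$ contains
\begin{equation}\label{eq:double}
  [[b,u],u']=[u,u'].
\end{equation}
So $U$ contains the copy of $W_{L-1}'$ at $z$, and by normality all $n$ copies. The induction is complete.

In particular $H$ is weakly branch.
The rigid stabilizers of the words of length $k$ show that $|H_{k+L}|\geq|W_{L-1}'|^{n^{k+1}}$.
Now $\log|W_j|=\frac{n^j-1}{n-1}\log n!$ and $|W_j:W_j'|=2^j$. Since $n!\geq2^{n-1}$, we obtain
\[
  \frac{\log|H_{k+L}|}{\log|W_{k+L}|}
  \geq\frac1{n^{L-1}}\bigg(n^{L-1}-1-\frac{(L-1)(n-1)\log2}{\log n!}\bigg)
  \geq1-\frac L{n^{L-1}}
\]
for every $k$. This is the required bound on $\dim H$. \qed

\section{Proof of Proposition~\ref{prop:jordan}}

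For $Y\subseteq X$, let $H[Y]$ be the subgroup of $H$ fixing every word whose first letter is outside $Y$.
We first find a twisted copy of $A_n$ in $H$.

\begin{lemma}\label{lem:twisted}
Under the hypotheses of Proposition~\ref{prop:jordan}, there is some $c=(c_1,\dots,c_n)\in W$, with $c_1=1$ and every $c_x\in H$, such that $A_n^c\leq H$.
\end{lemma}

\begin{proof}
Put $d=5$ if $n\geq9$ and $d=3$ otherwise, so that $n\geq2d-1$.
We claim that $\sigma(H[Y])\geq\Alt(Y)$ whenever $|Y|=d$.

For each letter $y$, the group $H[X\setminus\{y\}]$ is normal in the stabilizer of $y$.
By (a) and transitivity, its image under $\sigma$ contains $\Alt(X\setminus\{y\})$ if $n\geq9$, and equals $\Sym(X\setminus\{y\})$ if $n\leq8$.
Let $P\leq H$ be the subgroup fixing every letter outside $Y$. For $y\notin Y$ let $D_y=P\cap H[X\setminus\{y\}]$.
The $D_y$ are normal in $P$, so their iterated commutator lies in their intersection, which is $H[Y]$.
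Each $D_y$ induces on $Y$ at least $A_5$ if $d=5$, and all of $S_3$ if $d=3$.
The claim follows from $[A_5,A_5]=A_5$ and $[S_3,S_3]=[A_3,S_3]=A_3$.

Next suppose that $Y\cap Z=\{x\}$, that $g\in H[Y]$ and $h\in H[Z]$, and that $y=x^g$ and $z=x^h$ both differ from $x$.
A direct calculation shows that $[g,h]$ is the product of the disjoint $3$-cycles $(v\;v^h\;v^g)$, over all words $v$ beginning with $x$.
For $\pi\in S_n$ the section of $\pi^c$ at a letter $i$ is $c_i^{-1}c_{i^\pi}$. Hence
\begin{equation}\label{eq:three}
  [g,h]=(x\;z\;y)^c\qquad\text{provided that}\quad c_y=c_x\,g|_x,\quad c_z=c_x\,h|_x.
\end{equation}
By the claim, and since $n\geq2d-1$, such $g$ and $h$ exist for any three distinct letters $x,y,z$.

Put $c_1=1$ and apply \eqref{eq:three} to the triples $(1,2,3)$ and $(1,4,5)$.
This defines $c_2,\dots,c_5\in H$ and gives $A_5^c\leq H$, whatever the remaining entries of $c$ may be.
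Suppose that $c_1,\dots,c_k$ are defined and $A_k^c\leq H$, where $5\leq k<n$.
A commutator as above provides $g\in H[\{1,2,k+1\}]$ with $1^g=k+1$.
Put $c_{k+1}=g|_1$ and $h=(1\;3\;4)^c$.
By \eqref{eq:three} we have $(1\;\,3\;\,k{+}1)^c\in H$, so $A_{k+1}^c\leq H$.
\end{proof}

To remove the twist, define $\gamma\in W$ recursively by $\sigma(\gamma)=1$ and $\gamma|_x=c_x^{-1}\gamma$.
For every $h\in W$ we have $\sigma(h^\gamma)=\sigma(h)$ and
\begin{equation}\label{eq:gamma}
  (h^\gamma)|_x=\big(c_x\,h|_x\,c_{x^h}^{-1}\big)^\gamma .
\end{equation}
It follows that $H^\gamma$ is self-replicating and still satisfies (b).
Also $(\pi^c)^\gamma=\pi$ for all $\pi\in S_n$, so $A_n\leq H^\gamma$.

\begin{lemma}\label{lem:rooted}
Let $n\geq5$, and let $H$ be a self-replicating group containing $A_n$.
Let $B$ be the normal closure of $A_n$ in $H$, and let
\[
  J=\{j\in H:(j,j^{-1},1,\dots,1)\in H\}.
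\]
\begin{enumerate}
\item $J$ is a normal subgroup of $H$, and for each $h\in H$ the sections $h|_1,\dots,h|_n$ are congruent modulo $J$.
\item $B$ contains every $(j_1,\dots,j_n)\in J^n$ with $j_1\cdots j_n\in J'$.
\item If $\sigma(J)\neq1$ then $B\wr A_n\leq B$, and hence $\calA_n\leq B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=\{h\in H:\sigma(h)=1\}$.
Suppose that $b\in S$ has nontrivial sections at no more than three letters, and let $j=b|_x$ be one of these sections.
Choose two letters $y,z$ with trivial sections, and let $t=(x\;y\;z)$.
Then $b\,(b^t)^{-1}\in B$ has section $j$ at $x$, section $j^{-1}$ at $y$, and trivial sections at the other letters.
Conjugating by $A_n$, we can move these two sections to any two letters. In particular $j\in J$.

We use this observation three times.
First, for $j,k\in J$, the product of $(j,j^{-1},1,\dots,1)$ and $(k,1,k^{-1},1,\dots,1)$ has $jk$ and $j^{-1}$ among its sections. So $J$ is a subgroup.
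Second, given $f\in H$, conjugate $(j,j^{-1},1,\dots,1)$ by an element that fixes the letter $1$ and has section $f$ there. This shows that $j^f\in J$.
Third, for $h\in H$ and distinct letters $x,y,z$, the element
\[
  h\,(x^h\;y^h\;z^h)\,h^{-1}\,(x\;y\;z)^{-1}\in S
\]
has trivial sections outside $\{x,y,z\}$, and its section at $x$ is $h|_x(h|_y)^{-1}$. This proves (1).

The commutator of $(j,j^{-1},1,\dots,1)$ and $(k,1,k^{-1},1,\dots,1)$ is $([j,k],1,\dots,1)$, so $(J')^n\leq B$.
Multiplying by elements with just two sections $j$ and $j^{-1}$, we can reduce any tuple in (2) to an element of $(J')^n$. This proves (2).

Now assume $\sigma(J)\neq1$. Then $\sigma(J)\geq A_n$, so $\sigma(J')=A_n$.
Hence each $\pi\in A_n$ is congruent modulo $J'$ to some $b_\pi\in S$.
Write $S[Y]=S\cap H[Y]$.
If $t$ is a $3$-cycle with support $Y$, then $[b_\pi,t]\in S[Y]$, so $[\pi,t]\in S[Y]J'$.
As $\pi$ varies, the elements $[\pi,t]$ generate a nontrivial normal subgroup of $A_n$. Therefore
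\begin{equation}\label{eq:cover}
  A_n\leq S[Y]J'
\end{equation}
whenever $|Y|=3$.
Since $A_n$ is perfect and $[S[Y],S[Z]]\leq S[Y\cap Z]$, the sets $Y$ satisfying \eqref{eq:cover} are closed under intersection.
So $Y=\emptyset$ satisfies \eqref{eq:cover}, which means that $A_n\leq J'$.
Thus $B\leq J'$, and $B^n\leq(J')^n\leq B$. This gives $B\wr A_n\leq B$, and $\calA_n\leq B$ follows by induction.
\end{proof}

Apply Lemma~\ref{lem:rooted} to $H^\gamma$.
Hypothesis (b) and part (1) show that $\sigma(J)\neq1$. So $\calA_n\leq H^\gamma$ by part (3), and Proposition~\ref{prop:jordan} is proved.

\section{Proof of Theorem~\ref{thm:fixed}}

We may assume that $H=G$ has properties (1), (3), and (4) of Proposition~\ref{prop:random}.

\begin{proof}[Proof of part (1)]
We first show that $G$ itself contains $A_n$.
Take $c$ and $\gamma$ as in the previous section, and apply Lemma~\ref{lem:rooted} to $G^\gamma$.
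Write the resulting subgroup $J$ as $K^\gamma$, where $K$ is normal in $G$.
By \eqref{eq:gamma} and Lemma~\ref{lem:rooted}(1), for each $h\in G$ the coset $c_x\,h|_x\,c_{x^h}^{-1}K$ is independent of $x$.
Applying this to the elements in Proposition~\ref{prop:random}(3), we find that all states are congruent modulo $K$. In particular $G/K$ is cyclic.

Sections of states are states. Hence $c_xc_{x^h}^{-1}K$ is independent of $x$ when $h$ is a state, and therefore for all $h\in G$.
Given $x$, choose $h$ that fixes some letter and has $x^h=1$. Since $c_1=1$, we conclude that $c_x\in K$.

Let $\pi\in A_n$. By \eqref{eq:gamma} we have $\pi^\gamma=(j_1,\dots,j_n)\pi$, where $j_x=(c_xc_{x^\pi}^{-1})^\gamma$.
These entries lie in $K^\gamma$, and their product lies in $(K^\gamma)'$.
Lemma~\ref{lem:rooted}(2) gives $\pi^\gamma\in G^\gamma$, so $\pi\in G$.

We may now apply Lemma~\ref{lem:rooted} to $G$. Let $J$ and $B$ be the resulting subgroups.
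As before, $J$ contains every $ab^{-1}$, so $G/J$ is cyclic. Since $\sigma(G)$ is not cyclic, $\sigma(J)\neq1$.
Thus $B$ contains $B\wr A_n$ and $\calA_n$.
The group $B$ is generated by perfect subgroups, so it is perfect and $B\leq G''$.
Conversely, by Lemma~\ref{lem:rooted}(1), the map $h\mapsto h|_1J$ is a homomorphism to $G/J$ whose kernel lies in $J\wr S_n$.
Hence $G'\leq J\wr S_n$, and $G''\leq(J\wr S_n)'\leq B$ by Lemma~\ref{lem:rooted}(2). So $G''=B$.
\end{proof}

\begin{proof}[Proof of part (2)]
By part (1), for each word $v$ the group $G$ contains the copy $B_v$ of $B=G''$ acting on the subtree at $v$.
These copies satisfy $B_v^h=B_{v^h}$ for $h\in G$.
Let $E$ be a nontrivial normal subgroup of $G$, and choose $b\in E$ moving some $v\in X^L$.
The identity \eqref{eq:double} holds for $u,u'\in B_v$, so $B_v=B_v'\leq E$.
By transitivity $E$ contains $\prod_{w\in X^L}B_w$.
The pointwise stabilizer of $X^L$ has finite index in $G$, and its quotient by this product embeds in the metabelian group $(G/G'')^{n^L}$.
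\end{proof}

\begin{proof}[Proof of part (3)]
With high probability the $\sigma_q$ are distinct. We claim also that, with high probability, for all $a,b,a',b'\in Q$ with $a\neq b$ there is a letter $x$ such that
\begin{equation}\label{eq:merge}
  \tau(a,x)=\tau(b,x),\qquad\tau(a',x^a)\neq\tau(b',x^b).
\end{equation}
With high probability $x,x^a,x^b$ are distinct for $n-o(n)$ letters $x$.
Each such triple meets at most six others, so we can choose $n/10$ disjoint triples.
These satisfy \eqref{eq:merge} independently, each with probability $(m-1)/m^2$. The claim follows.

Suppose that two distinct positive words in $Q$ of the same length are equal in $G$, and take a shortest such pair.
The words have length at least $2$ and begin with different states, so the relation reads $aa'\cdots=bb'\cdots$ with $a\neq b$.
Take sections at the letter $x$ in \eqref{eq:merge}, and cancel the common first state. This gives a shorter such pair, a contradiction.

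Suppose next that $u=v$ in $G$, where $u$ and $v$ are positive words with $0\leq|u|<|v|$.
For every state $a$, the words $uav$ and $vau$ have the same length and are equal in $G$, so they are identical.
Then $v$ has the state $a$ in position $|u|+1$ for every $a$, which is absurd. Hence the states generate a free semigroup.

Finally, we show that every relator of $G$ has exponent sum $0$. If not, take a shortest counterexample.
It is cyclically reduced, and by the previous paragraph it involves both signs.
So some cyclic permutation of it begins with $a^{-1}b$, where $a\neq b$.
If $\tau(a,x)=\tau(b,x)$, then its section at $x^a$ is a relator with the same exponent sum in which the first two symbols cancel. This contradicts minimality.

The exponent sum therefore defines a surjection $\chi\colon G\to\mathbf Z$, and $\chi(g|_x)=\chi(g)$ for all $g$ and $x$.
Every element of $\rist_G(x)$ has a trivial section, so it lies in $\ker\chi$.
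Thus the rigid stabilizers of the first level generate a subgroup of infinite index.
\end{proof}

\section{Conclusion}
Weakly branch groups usually enter the literature as carefully built examples. Among automaton groups they turn out to be the typical case.
Several basic properties of the typical group are still undecided.
\begin{enumerate}
\item Is $G$ amenable with high probability? Does it contain a nonabelian free subgroup? We do not know either answer, even for $m=2$.

\item Does Theorem~\ref{thm:fixed} have an analogue for a fixed alphabet?
When $n$ is fixed and $m\to\infty$, our arguments do not give exponential growth, or even an element of infinite order.
They also leave open whether the conjugation in Theorem~\ref{thm:alt} is needed when $m\to\infty$.

\item How fast is the convergence in Theorem~\ref{thm:branch}?
For fixed $m$, the $\sigma_q$ have a common fixed letter with probability $(1+o(1))n^{1-m}$, and then $G$ is not weakly branch.
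Is this the dominant source of failure, as it is in Dixon's theorem?

\item Is $G$ finitely presented with probability tending to $0$?

\item The question of equal orders has a natural counterpart here. What is the probability that two independent random automata generate isomorphic groups?
\end{enumerate}

\end{document}
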